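\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.77]{geometry}
\newcommand{\Gh}{\widehat G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\rd}{{\rho,\delta}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sh}{\mathbin{\sharp}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functional calculus via triangular matrices]
{Functional calculus on compact Lie groups via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
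\subjclass[2020]{Primary 35S05; Secondary 22E30}
\keywords{Functional calculus, matrix symbols, difference operators, compact Lie groups}

\begin{abstract}
We give a short proof of the theorem of Ruzhansky and Wirth that holomorphic functions of parameter-elliptic matrix symbols on a compact Lie group are again symbols. Derivatives and differences of a symbol are collected in one triangular matrix, which depends multiplicatively on the symbol, and all the estimates follow from Cauchy's formula for this matrix. The argument treats all orders of growth at once and includes the case $\rho=0$. We then deduce the calculus for operators and the G\r{a}rding inequality.
\end{abstract}

\maketitle

\section{Introduction}

Seeley's construction of complex powers \cite{Seeley} integrates a parametrix of $A-\lambda$ along a contour, in local coordinates and one homogeneous term at a time. It was adapted to hypoelliptic symbols by Kumano-go and Tsutsumi \cite{KT}, and a bounded $H_\infty$-calculus for such symbols was obtained by Bilyj, Schrohe and Seiler \cite{BSS}.

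On a compact Lie group, coordinates can be replaced by the global matrix symbols of \cite{RT,RTW}. The functional calculus in this setting is due to Ruzhansky and Wirth \cite{RW}. Their main theorem, \cite[Theorem 4.1]{RW}, states that if $\rho>0$, the symbol $\sigma\in S^m_\rd$ is parameter-elliptic, and $F$ is holomorphic with $|F(\lambda)|\le C|\lambda|^s$, $s<0$, then $F(\sigma)\in S^{ms}_\rd$. The theory has since been carried over to subelliptic classes \cite{CR} and to graded groups \cite{CDR}.

The difficulty lies in the Leibniz rule for difference operators, which has an extra term and couples different differences. In \cite{RW} the differences of the resolvent are therefore found from a linear system, solved by a perturbation argument that needs $\rho>0$. Inductions over differences, over $x$-derivatives and over $\lambda$-derivatives follow. The resulting contour integral is estimated for $-1<s<0$, and the other exponents are reached by factorising $F$.

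In this paper we replace these steps by one construction. For a sequence $\sigma(\xi)$ on $\mathbb Z$, the dual of the circle, consider
\[
 J\sigma=\begin{pmatrix}\sigma(\xi-1)&\jp\xi^{\rho}\big(\sigma(\xi-1)-\sigma(\xi)\big)\\
 0&\sigma(\xi)\end{pmatrix}.
\]
The map $J$ is an algebra homomorphism, so $JF(\sigma)=F(J\sigma)$. The matrix $J\sigma$ has norm $O(\jp\xi^m)$ and, being triangular, inherits the resolvent bound from its diagonal. By Cauchy's formula $F(J\sigma)$ has norm $O(\jp\xi^{ms})$, and its corner gives the estimate for the first difference of $F(\sigma)$. We show that the same works on every compact Lie group and for derivatives and differences of every order. The whole proof consists of Lemma \ref{lem:J} and the contour integral in Theorem \ref{thm:main}. It uses no pseudo-differential calculus, and it applies to all $0\le\rho,\delta\le1$ and all real $s$.

The ingredients have earlier sources. The description of differences by tensor products is taken from Fischer \cite{F}, and the multiplicativity we use is a form of the Leibniz rule of \cite{RTW}. Reading off derivatives or differences of a matrix function from a block triangular matrix is a familiar device, see Mathias \cite{M}, Higham and Relton \cite{HR}, and Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV}. A bounded contour of the size of the symbol is used on $\R^n$ in \cite[Section 3]{BSS}. Our contribution is the weighted homomorphism of Lemma \ref{lem:J}, which combines these ideas and reduces all symbol estimates to the estimate without derivatives.

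We also derive the two consequences for operators, assuming $\delta<\rho$: the calculus based on the parameter-dependent parametrix, and the G\r{a}rding inequality. Here we use the standard symbolic calculus, and the arguments follow classical lines. No result of \cite{RW} is used in any proof.

Section \ref{sec:prelim} recalls matrix symbols and difference operators. Section \ref{sec:ell} contains the triangular matrix and the resolvent estimates. Functions of symbols and of operators are treated in Section \ref{sec:functions}, and the G\r{a}rding inequality in Section \ref{sec:garding}. A summation lemma, needed only for operators, is proved in Section \ref{sec:app}.

\section{Preliminaries about matrix symbols and difference operators}\label{sec:prelim}

\subsection{Fourier transform and global symbols}
Let $G$ be a compact Lie group. We choose one representation $\xi:G\to\mathrm U(d_\xi)$ from each class in the unitary dual $\Gh$. Let $X_1,\dots,X_n$ be a basis of left-invariant vector fields, orthonormal for an $\mathrm{Ad}$-invariant inner product, and write $\partial_x^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. We define $|\xi|\ge0$ and $\jp\xi$ by
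\[
 -\sum_j\xi(X_j)^2=|\xi|^2I,\qquad \jp\xi=(1+|\xi|^2)^{1/2}.
\]
Only finitely many $\xi$ have $\jp\xi$ below a given bound. Matrix norms are operator norms. Constants implied by $\lesssim$ and $\asymp$ never depend on the point of $G\times\Gh$ or on the spectral parameter $\lambda$.

Let $\Sigma$ be the algebra, under pointwise multiplication, of all families $\tau(x,\xi)\in\C^{d_\xi\times d_\xi}$ that are smooth in $x\in G$. The Fourier transform
\[
 \widehat k(\pi)=\int_G k(y)\pi(y)^*\,dy
\]
makes sense at every finite-dimensional unitary representation $\pi$ and respects direct sums. Accordingly, for $\tau\in\Sigma$ and a unitary matrix $U$ we put
\begin{equation}\label{eq:ext}
 \tau(x,\pi)=U\Big(\bigoplus_l\tau(x,\xi_l)\Big)U^*
 \qquad\text{if}\qquad \pi=U\Big(\bigoplus_l\xi_l\Big)U^*.
\end{equation}
By Schur's lemma this is independent of the decomposition. Clearly $\tau\mapsto\tau(x,\pi)$ is a unital algebra homomorphism.

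\subsection{Difference operators and symbol classes}
The difference operators of \cite{RTW,RW} are attached to a fixed finite family of representations. Let $\eta:G\to\mathrm U(d)$ be their direct sum. Then $\triangle_{ij}\widehat k$ is defined as the Fourier transform of $(\eta-I)_{ij}k$, and $\D^\beta$ denotes a product of $|\beta|$ of the commuting operators $\triangle_{ij}$. Set
\[
 T\tau(x,\xi)=\tau(x,\overline\eta\otimes\xi),\qquad E\tau(x,\xi)=I_d\otimes\tau(x,\xi).
\]
These are unital homomorphisms from $\Sigma$ to the $d\times d$ matrices over $\Sigma$. The $(i,j)$ block of $(\overline\eta\otimes\xi)(y)^*$ is $\eta_{ji}(y)\xi(y)^*$, and hence
\begin{equation}\label{eq:TE}
 (T\tau-E\tau)_{ij}=\triangle_{ji}\tau .
\end{equation}
This formula also defines the differences on all of $\Sigma$. They commute with the $X_j$.

Let $\cN_k(\xi)$ be the finite set of those $\xi'\in\Gh$ that occur in $\overline\eta^{\otimes j}\otimes\xi$ for some $0\le j\le k$. For fixed $k$ and $\beta$ we have
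\begin{equation}\label{eq:local}
 \jp{\xi'}\asymp\jp\xi\quad\text{for }\xi'\in\cN_k(\xi),\qquad
 \|\D^\beta\tau(x,\xi)\|\le2^{|\beta|}\max_{\xi'\in\cN_{|\beta|}(\xi)}\|\tau(x,\xi')\|.
\end{equation}
The second statement follows from \eqref{eq:ext} and \eqref{eq:TE}. For the first, take a unit vector $v$ in a copy of $\xi'$ inside $\overline\eta\otimes\xi$. Then
\[
 |\xi'|=\Big(\sum_j\big\|\big(\overline\eta(X_j)\otimes I+I\otimes\xi(X_j)\big)v\big\|^2\Big)^{1/2},
\]
so by the triangle inequality $|\xi'|$ and $|\xi|$ differ by at most $(\sum_j\|\eta(X_j)\|^2)^{1/2}$.

For $m\in\R$ and $0\le\rho,\delta\le1$, the class $S^m_\rd$ consists of all $\sigma\in\Sigma$ such that
\begin{equation}\label{eq:symbol}
 \|\partial_x^\alpha\D^\beta\sigma(x,\xi)\|\lesssim\jp\xi^{m-\rho|\beta|+\delta|\alpha|}
 \qquad\text{for all }\alpha,\beta.
\end{equation}
The best constants make it a Fr\'echet space. By \eqref{eq:local}, changing a symbol at finitely many $\xi$ changes each $\partial_x^\alpha\D^\beta\sigma$ at only finitely many $\xi$. Such a change therefore lies in $S^{-\infty}=\bigcap_mS^m_\rd$.

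\section{Parameter-dependent ellipticity}\label{sec:ell}

Let $m\ge0$, and let $\Lambda\ne\C$ be a closed sector with vertex $0$, possibly a ray. A symbol $\sigma\in S^m_\rd$ is \emph{parameter-elliptic} with respect to $\Lambda$ if
\begin{equation}\label{eq:pe}
 \|(\sigma(x,\xi)-\lambda)^{-1}\|\lesssim(|\lambda|+\jp\xi^m)^{-1}
\end{equation}
for $x\in G$, $\lambda\in\Lambda$ and all but finitely many $\xi$. For $m>0$ the right-hand side is comparable to the weight $(|\lambda|^{1/m}+\jp\xi)^{-m}$ of \cite{RW}. For $m=0$ this is the condition of \cite[Remark 3.1]{RW}.

For any matrix $b$, the Neumann series shows that
\begin{equation}\label{eq:neumann}
 \|(b-\lambda_0)^{-1}\|\le K,\quad|\lambda-\lambda_0|\le\frac1{2K}
 \qquad\Longrightarrow\qquad\|(b-\lambda)^{-1}\|\le2K.
\end{equation}
Thus \eqref{eq:pe} extends to $\Lambda_\epsilon=\Lambda\cup\{|\lambda|\le\epsilon\}$ for small $\epsilon>0$. If $m>0$ it does so for every $\epsilon$, after finitely many more $\xi$ are discarded. We fix any $\epsilon$ for which \eqref{eq:pe} holds on $\Lambda_\epsilon$. At the exceptional $\xi$ we replace $\sigma$ by $\omega I$, with some $\omega\notin\Lambda_\epsilon$; as noted above, this does not affect the symbol classes. \emph{From now on \eqref{eq:pe} holds for all $\xi$ and all $\lambda\in\Lambda_\epsilon$.} By \eqref{eq:neumann} it then holds on an open neighbourhood $V$ of $\Lambda_\epsilon$.

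\begin{lem}\label{lem:J}
Let $0\le\rho,\delta\le1$ and fix $\alpha,\beta$. For each $(x_0,\xi_0)\in G\times\Gh$ there is a unital algebra homomorphism $J$ from $\Sigma$ to a matrix algebra with the following properties.
\begin{enumerate}
\item $J\tau$ depends only on the functions $\tau(\cdot,\xi')$ with $\xi'\in\cN:=\cN_{|\beta|}(\xi_0)$, and it depends on them continuously in the $C^\infty$ topology.
\item $\jp{\xi_0}^{\rho|\beta|-\delta|\alpha|}\,\partial_x^\alpha\D^\beta\tau(x_0,\xi_0)$ is a submatrix of $J\tau$.
\item If $\sigma\in S^m_\rd$ is parameter-elliptic and $h=\jp{\xi_0}^m$, then
\[
 \|J\sigma\|\lesssim h,\qquad\|(J\sigma-\lambda)^{-1}\|\lesssim(|\lambda|+h)^{-1}\quad\text{for }\lambda\in V.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_j$, $T$ and $E$ act entrywise on square matrices over $\Sigma$. On such matrices consider the maps
\begin{equation}\label{eq:maps}
 \tau\mapsto\begin{pmatrix}T\tau&\jp{\xi_0}^{\rho}(T\tau-E\tau)\\0&E\tau\end{pmatrix},
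 \qquad
 \tau\mapsto\begin{pmatrix}\tau&\jp{\xi_0}^{-\delta}X_j\tau\\0&\tau\end{pmatrix},
\end{equation}
where the two weights are constants. Both maps are unital homomorphisms: the second by the product rule, and the first because
\[
 T(ab)-E(ab)=Ta\,(Tb-Eb)+(Ta-Ea)\,Eb .
\]
To define $J$, apply the first map $|\beta|$ times, then the second once for each factor of $\partial_x^\alpha$ (from right to left), and evaluate at $(x_0,\xi_0)$. Property (1) is clear. By \eqref{eq:TE}, the upper right corner contains the submatrix in (2).

We prove (3). The matrix $J\sigma$ is an array of $d_{\xi_0}\times d_{\xi_0}$ matrices, and the size of the array depends only on $d$, $\alpha$ and $\beta$. In \eqref{eq:maps} every weight $\jp{\xi_0}^\rho$ comes with a difference, and every derivative comes with a weight $\jp{\xi_0}^{-\delta}$. So by \eqref{eq:TE} each member of the array is a sum of at most $2^{|\beta|}$ terms
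\[
 \jp{\xi_0}^{\rho l-\delta|\alpha'|}\,\partial_x^{\alpha'}\D^{\beta'}\sigma(x_0,\xi_0),
 \qquad\alpha'\le\alpha,\quad l\le|\beta'|\le|\beta|.
\]
These are $O(h)$ by \eqref{eq:symbol}, which gives $\|J\sigma\|\lesssim h$.

Next, $J\sigma$ is block upper triangular with $\nu=2^{|\alpha|+|\beta|}$ diagonal blocks. Write $J\sigma=Q+Y$, where $Q$ is the block diagonal part, so that $\|Y\|\lesssim h$. The diagonal blocks arise from $\sigma$ by applying only $T$ and $E$. By \eqref{eq:ext}, $Q$ is therefore unitarily equivalent to a direct sum of matrices $\sigma(x_0,\xi')$ with $\xi'\in\cN$. Hence $R=(Q-\lambda)^{-1}$ satisfies $\|R\|\lesssim(|\lambda|+h)^{-1}$ by \eqref{eq:pe} and \eqref{eq:local}. Since $\|RY\|\lesssim1$ and $(RY)^\nu=0$, the formula
\[
 (J\sigma-\lambda)^{-1}=\sum_{j<\nu}(-RY)^jR
\]
gives the resolvent bound.
\end{proof}

The resolvent estimates of \cite[Theorem 3.1(1)]{RW} are an immediate consequence.

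\begin{thm}\label{thm:res}
Let $0\le\rho,\delta\le1$, and let $\sigma\in S^m_\rd$ be parameter-elliptic. Then $r_\lambda=(\sigma-\lambda)^{-1}$ satisfies, for all $k,\alpha,\beta$ and $\lambda\in V$,
\[
 \|\partial_\lambda^k\partial_x^\alpha\D^\beta r_\lambda(x,\xi)\|
 \lesssim(|\lambda|+\jp\xi^m)^{-k-1}\jp\xi^{-\rho|\beta|+\delta|\alpha|}.
\]
\end{thm}

\begin{proof}
We have $J(\partial_\lambda^kr_\lambda)=J(k!\,r_\lambda^{k+1})=k!\,(J\sigma-\lambda)^{-k-1}$. Now use parts (2) and (3) of Lemma \ref{lem:J}.
\end{proof}

\section{Functions of symbols and operators}\label{sec:functions}

\subsection{Functions of symbols}
If $F$ is holomorphic on $\C\setminus\Lambda_\epsilon$, we define $F(\sigma)(x,\xi)=F(\sigma(x,\xi))$ by the holomorphic calculus for matrices. The following is the main theorem.

\begin{thm}\label{thm:main}
Let $0\le\rho,\delta\le1$ and $m\ge0$, and let $\sigma\in S^m_\rd$ be parameter-elliptic with respect to $\Lambda$. Let $F$ be holomorphic on $\C\setminus\Lambda_\epsilon$ with $|F(\lambda)|\lesssim|\lambda|^s$ for some $s\in\R$. Then $F(\sigma)\in S^{ms}_\rd$.
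\end{thm}

\begin{proof}
Fix $\alpha,\beta$ and $(x_0,\xi_0)$, and take $J$, $\cN$ and $h$ from Lemma \ref{lem:J}. Let $b$ be either $J\sigma$ or one of the matrices $\sigma(x,\xi')$ with $x\in G$, $\xi'\in\cN$. By the lemma, \eqref{eq:pe} and \eqref{eq:local}, there is $K\ge1$, independent of $(x_0,\xi_0)$, such that
\[
 \|b\|\le Kh,\qquad\|(b-\lambda)^{-1}\|\le K/h\quad\text{for }\lambda\in\Lambda_\epsilon .
\]
Put
\[
 \Omega=\big\{\lambda:\ |\lambda|<2Kh,\ \ \dist(\lambda,\Lambda_\epsilon)>h/(2K)\big\}.
\]
Outside $\Omega$ the resolvent of $b$ exists and has norm at most $2K/h$. This follows from \eqref{eq:neumann} near $\Lambda_\epsilon$, and from the Neumann series in $b/\lambda$ for $|\lambda|\ge2Kh$. In particular, $\Omega$ contains the spectrum of $b$. The function $F$ is holomorphic near $\overline\Omega$. The boundary $\partial\Omega$ consists of pieces of two lines and two circles, it has length $O(h)$, and on it $|\lambda|\asymp h$.

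For $x\in G$ and $\xi'\in\cN$, Cauchy's formula reads
\[
 F(\sigma(x,\xi'))=\frac1{2\pi i}\oint_{\partial\Omega}F(\lambda)\,(\lambda-\sigma(x,\xi'))^{-1}\,d\lambda ,
\]
and this is smooth in $x$. By Lemma \ref{lem:J}(1), $J$ is a continuous unital homomorphism on families indexed by $\cN$ alone. It therefore passes under the integral and preserves inverses:
\[
 JF(\sigma)=\frac1{2\pi i}\oint_{\partial\Omega}F(\lambda)\,(\lambda-J\sigma)^{-1}\,d\lambda .
\]
Consequently, by Lemma \ref{lem:J}(2),
\[
 \jp{\xi_0}^{\rho|\beta|-\delta|\alpha|}\,\|\partial_x^\alpha\D^\beta F(\sigma)(x_0,\xi_0)\|
 \le\|JF(\sigma)\|\lesssim h\cdot h^s\cdot h^{-1}=\jp{\xi_0}^{ms}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:contour}
Let $\Gamma=\partial\Lambda_\epsilon$, oriented with $\Lambda_\epsilon$ on its left; if $\Lambda$ is a ray, both of its sides are traversed. Suppose that $s<0$ and that $F$ is continuous up to $\Gamma$. Closing $\Gamma$ by large arcs, we obtain
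\begin{equation}\label{eq:dunford}
 F(\sigma)=\frac1{2\pi i}\int_\Gamma F(\lambda)\,(\sigma-\lambda)^{-1}\,d\lambda ,
\end{equation}
which is the definition used in \cite{RW}. Thus Theorem \ref{thm:main} contains \cite[Theorem 4.1]{RW}, as well as its extension to $s\ge0$ in \cite[Remark 4.1]{RW}. At the finitely many $\xi$ where the original symbol was modified, $F(\sigma)$ may be given any smooth values.
\end{rem}

Complex powers of positive symbols, treated in \cite[Theorem 4.2]{RW}, are a special case.

\begin{cor}\label{cor:powers}
Let $0\le\rho,\delta\le1$ and $m\ge0$. Suppose that $\sigma\in S^m_\rd$ is positive definite and that $\|\sigma(x,\xi)^{-1}\|\lesssim\jp\xi^{-m}$ for all but finitely many $\xi$. Then $\sigma$ is parameter-elliptic with respect to $(-\infty,0]$, and $\sigma^z\in S^{m\Re z}_\rd$ for every $z\in\C$.
\end{cor}

\begin{proof}
Since $G$ is compact, $\sigma\ge c\jp\xi^mI$ for all $x$ and $\xi$, with some $c>0$. The spectral theorem gives \eqref{eq:pe} for $\lambda\le0$, with no exceptional $\xi$. Apply Theorem \ref{thm:main} to $F(\lambda)=\lambda^z$, with $\epsilon$ small.
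\end{proof}

\subsection{Functions of operators}
From here on let $\delta<\rho$ and $\mu=\rho-\delta$. Symbols are quantised by
\[
 \Op(\sigma)f(x)=\sum_{\xi\in\Gh}d_\xi\trace\big(\xi(x)\sigma(x,\xi)\widehat f(\xi)\big).
\]
We use the composition theorem, for which we refer to \cite[Chapter 10]{RT} and, for connected $G$, also to \cite[Section 7]{F}. It states that for $a\in S^{m_1}_\rd$ and $b\in S^{m_2}_\rd$ we have $\Op(a)\Op(b)=\Op(a\sh b)$, where
\begin{equation}\label{eq:comp}
 a\sh b\in S^{m_1+m_2}_\rd,\qquad a\sh b-ab\in S^{m_1+m_2-\mu}_\rd .
\end{equation}
Both bilinear maps in \eqref{eq:comp} are continuous, as follows also from the closed graph theorem.

For $t\in\R$ and an integer $l\ge0$, let $\cP^{t,l}$ consist of the families $p_\lambda\in\Sigma$, holomorphic in $\lambda\in V$, such that
\begin{equation}\label{eq:P}
 \|\partial_\lambda^k\partial_x^\alpha\D^\beta p_\lambda(x,\xi)\|
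 \lesssim(|\lambda|+\jp\xi^m)^{-l-k}\jp\xi^{t-\rho|\beta|+\delta|\alpha|}
\end{equation}
for all $k,\alpha,\beta$. Put $\cP^{-\infty,l}=\bigcap_t\cP^{t,l}$. By Taylor's formula such families are holomorphic with values in $S^t_\rd$. Condition \eqref{eq:P} says exactly that $\partial_\lambda^kp_\lambda$ is bounded in $S^{t-m(l+k)}_\rd$ and is $O((1+|\lambda|)^{-l-k})$ in $S^t_\rd$. Applying \eqref{eq:comp} to each of these two bounds gives the first of the inclusions
\begin{equation}\label{eq:rules}
 \cP^{t,l}\sh\cP^{t',l'}\subset\cP^{t+t',l+l'},\qquad
 \cP^{t,l+1}\subset\cP^{t-m,l},\qquad\lambda\cP^{t,l+1}\subset\cP^{t,l},
\end{equation}
and the other two are immediate. Note that $\sigma\in\cP^{m,0}$, and that $r\in\cP^{0,1}$ by Theorem \ref{thm:res}.

The next theorem contains \cite[Theorem 3.1(2) and Corollary 4.4]{RW}, the latter for every $s<0$.

\begin{thm}\label{thm:op}
Let $0\le\delta<\rho\le1$, let $\sigma\in S^m_\rd$ be parameter-elliptic, and let $A=\Op(\sigma)$.
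\begin{enumerate}
\item There is a parametrix $p\in\cP^{0,1}$ of $A-\lambda$, in the sense that $(\sigma-\lambda)\sh p-1$ and $p\sh(\sigma-\lambda)-1$ belong to $\cP^{-\infty,1}$.
\item Let $F$ be as in Remark \ref{rem:contour}, and define $F(A)$ by the symbol
\[
 \sigma_{F(A)}=\frac1{2\pi i}\int_\Gamma F(\lambda)\,p_\lambda\,d\lambda .
\]
Then $\sigma_{F(A)}-F(\sigma)\in S^{ms-\mu}_\rd$. In particular, $\sigma_{F(A)}\in S^{ms}_\rd$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Part 1.} Put $e=\sigma r-\sigma\sh r$ and $e'=r\sigma-r\sh\sigma$. Both lie in $\cP^{m-\mu,1}$ by \eqref{eq:comp}, and
\[
 (\sigma-\lambda)\sh r=1-e,\qquad r\sh(\sigma-\lambda)=1-e',\qquad r\sh e=e'\sh r .
\]
For $j\ge1$, \eqref{eq:rules} shows that $e^{\sharp j}$ and $(e')^{\sharp j}$ lie in $\cP^{m-j\mu,1}$, and that $q_j=r\sh e^{\sharp j}$ lies in $\cP^{m-j\mu,2}$. Let $q\in\cP^{m-\mu,2}$ be an asymptotic sum of the $q_j$, as in Lemma \ref{lem:sum}, and put $p=r+q\in\cP^{0,1}$. The partial sum $r+q_1+\dots+q_{N-1}$ inverts $\sigma-\lambda$ on the two sides with errors $-e^{\sharp N}$ and $-(e')^{\sharp N}$. It differs from $p$ by an element of $\cP^{m-N\mu,2}$. By \eqref{eq:rules}, both errors for $p$ lie in $\cP^{m-N\mu,1}$ for every $N$.

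\emph{Part 2.} Write $I_F[q]=\frac1{2\pi i}\int_\Gamma F(\lambda)q_\lambda\,d\lambda$, and likewise for other families. By \eqref{eq:dunford} we have $I_F[r]=F(\sigma)$, so it suffices to show that $I_F[q]\in S^{ms-\mu}_\rd$. We do this for all $s<1$. If $-1<s<1$, it follows from $q\in\cP^{m-\mu,2}$ and
\[
 \int_\Gamma|\lambda|^s(|\lambda|+\jp\xi^m)^{-2}\,|d\lambda|\lesssim\jp\xi^{m(s-1)} .
\]
Now let $s\le-1$ and assume the claim for $s+1$. With $w=(\sigma-\lambda)\sh p-1$ we have $\sigma\sh q=\lambda q+e+w$. Multiply by $F$ and integrate. The integrals converge in the symbol topologies, so
\[
 \sigma\sh I_F[q]=I_{\lambda F}[q]+\big(\sigma F(\sigma)-\sigma\sh F(\sigma)\big)+I_F[w].
\]
The first term on the right lies in $S^{m+ms-\mu}_\rd$ by assumption. So does the second, by Theorem \ref{thm:main} and \eqref{eq:comp}, and the third is in $S^{-\infty}$. Composing on the left with $p|_{\lambda=0}\in S^{-m}_\rd$ proves the claim for $s$.

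Finally, any other parametrix $\tilde p$ as in (1) satisfies
\[
 \tilde p-p=\big(\tilde p\sh(\sigma-\lambda)-1\big)\sh p-\tilde p\sh w\in\cP^{-\infty,2},
\]
so it gives the same $\sigma_{F(A)}$ modulo $S^{-\infty}$.
\end{proof}

Since $S^{-\infty}\sh\cP^{0,1}$ and $\cP^{0,1}\sh S^{-\infty}$ are contained in $\cP^{-\infty,1}$, the family $p$ is also a parametrix for the operator as it was before the modification made in Section \ref{sec:ell}.

\section{G\r{a}rding inequality}\label{sec:garding}

Once square roots of symbols are available, the inequality of \cite[Section 6]{RW} follows by a classical argument, compare \cite{T}. In this section we take $G$ connected, in order to quote two further facts from \cite[Sections 7 and 8]{F}. For $a\in S^t_\rd$, the operator $\Op(a)^*-\Op(a^*)$ has its symbol in $S^{t-\mu}_\rd$, and $\Op(a)$ is bounded from $H^u(G)$ to $H^{u-t}(G)$ for all $u\in\R$.

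\begin{cor}
Let $0\le\delta<\rho\le1$ and $m>0$. Suppose that $\sigma\in S^{2m}_\rd$ satisfies $\sigma(x,\xi)\ge c\jp\xi^{2m}I$, with $c>0$, for all $x$ and all but finitely many $\xi$. Then there are $c_1,c_2>0$ such that $A=\Op(\sigma)$ satisfies
\[
 \Re(Af,f)_{L^2}\ge c_1\|f\|_{H^m}^2-c_2\|f\|_{L^2}^2,\qquad f\in H^m(G).
\]
\end{cor}

\begin{proof}
After changing $A$ by a smoothing operator, we may assume the lower bound for all $\xi$. By Corollary \ref{cor:powers}, the operators $B_\pm=\Op(\sigma^{\pm1/2})$ have orders $\pm m$. Then $B_-B_+-I$ has order $-\mu$ and $B_+^*B_+-A$ has order $2m-\mu$. Therefore
\[
 \|f\|_{H^m}^2\le C\|B_+f\|_{L^2}^2+C\|f\|_{H^{m-\mu}}^2
 \le C\Re(Af,f)_{L^2}+C'\|f\|_{H^{m-\mu/2}}^2 .
\]
The last term is absorbed by means of $C'\jp\xi^{2m-\mu}\le\frac12\jp\xi^{2m}+C''$.
\end{proof}

\section{Appendix: asymptotic summation}\label{sec:app}

Because of \eqref{eq:local}, the usual Borel construction works with sharp cut-offs.

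\begin{lem}\label{lem:sum}
Let $q_j\in\cP^{t_j,l}$ for $j\ge1$, with $t_j\searrow-\infty$. Then there is a family $q$ such that $q-\sum_{j<N}q_j\in\cP^{t_N,l}$ for every $N\ge1$.
\end{lem}

\begin{proof}
Let $\tilde q_j$ equal $q_j$ for $\jp\xi>R_j$ and $0$ otherwise. We choose $R_j\ge j$ so large that
\[
 \|\partial_\lambda^k\partial_x^\alpha\tilde q_j\|
 \le2^{-j}(|\lambda|+\jp\xi^m)^{-l-k}\jp\xi^{t_j+1+\delta|\alpha|}\qquad\text{for }k,|\alpha|\le j.
\]
Put $q=\sum_j\tilde q_j$, a finite sum for each $\xi$. Given $N,k,\alpha,\beta$, choose $M\ge\max(N,k,|\alpha|)$ with $t_M+1\le t_N-\rho|\beta|$, and write
\[
 q-\sum_{j<N}q_j=\sum_{j<M}(\tilde q_j-q_j)+\sum_{N\le j<M}q_j+\sum_{j\ge M}\tilde q_j .
\]
The first sum is supported on finitely many $\xi$, so it lies in $\cP^{-\infty,l}$ by \eqref{eq:local}. The second lies in $\cP^{t_N,l}$. By \eqref{eq:local} and the choice of $R_j$ and $M$, the third satisfies \eqref{eq:P} with $t=t_N$ for the given $k,\alpha,\beta$.
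\end{proof}

\end{document}
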